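\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1in, right=1in, bottom=1.15in, top=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Msub}{\mathcal{M}_{\mathrm{sa}}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\Opt}{\mathrm{Wel}^{\mathsf{opt}}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\win}{\mathrm{win}}

\title{The Optimal Price of Anarchy of Autobidding\\ in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Advertising platforms sell bundles of slots to autobidders, which maximize value subject to Return-on-Investment (ROI) constraints. For single slots, position auctions and sponsored shopping, the Price of Anarchy (PoA) of the VCG auction is known to be 2. We ask what can be guaranteed when preferences over bundles are arbitrary. VCG keeps its factor of 2 for submodular valuations, but its PoA can grow linearly with the number of bidders already for XOS valuations.

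Our main result determines, up to a constant factor, the best PoA of any mechanism at every level of complementarity. For $n$ bidders with MPH-$k$ valuations it is $\Theta(1+\log\min\{n,k\})$. In particular, it is $\Theta(1+\log\min\{n,m\})$ for arbitrary valuations over $m$ slots. The upper bound is attained by a randomized truthful mechanism that uses no information about values and always has an autobidding equilibrium. The lower bound covers non-truthful and non-anonymous mechanisms as well. For subadditive valuations we give a truthful mechanism with PoA at most 8.
\end{abstract}

\section{Introduction}

An advertising page is no longer a ranked list of interchangeable links. A retailer may show several products at once, a brand may choose between a banner and a row of listings, and a video may need several adjacent slots. The platform is therefore running a combinatorial auction. The bids are placed by \emph{autobidders}, agents that maximize an advertiser's total value over many queries while keeping its total payment below that value.

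The basic welfare guarantee for autobidding is a factor of 2. It was proved for second-price auctions by Aggarwal, Badanidiyuru and Mehta \cite{ABM19}, and for position auctions by Deng, Mao, Mirrokni and Zuo \cite{DMMZ21}. D\"utting, Li, Paes Leme, Spendlove and Teng \cite{DLPST26} recently proved it for sponsored shopping, where one advertiser can win a bundle of slots. In all of these models an efficient allocation is found by sorting. Two common features of bundle preferences fall outside them:
\begin{itemize}
\item \textbf{Exclusive Formats:} An advertiser can use a banner or a set of listings, but not both.
\item \textbf{Complementary Slots:} An ad is worth something only if it receives all the slots it needs.
\end{itemize}

We ask how much welfare can be guaranteed when these features are present, and by which auction. We measure complementarity by the MPH-$k$ hierarchy of Feige et al.\ \cite{FFILS15}, in which, roughly, at most $k$ slots complement one another. Its first level is the class of XOS valuations, which expresses exclusive formats. With $m$ slots, level $m$ contains every monotone valuation.

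Our solution concept is the \emph{autobidding equilibrium} of \cite{LT24,DLPST26}. Each bidder multiplies her valuation by a number between $1$ and a large cap $A$, and her ROI constraint is tight unless she is at the cap. The auction sees only the scaled bids, so it cannot tell a high value from a high multiplier. This is why the Vickrey--Clarke--Groves (VCG) auction, which is efficient for quasi-linear bidders, does not settle the question.

\subsection{Our Results}

The guarantee of VCG ends soon after sponsored shopping. A short argument extends the factor of 2 to all submodular valuations. But a single advertiser with two exclusive formats can raise the Price of Anarchy (PoA) of VCG to $n/3$, with $n$ bidders and $n$ slots (Example~\ref{ex:vcg}).

Our first main theorem shows that a different auction does exponentially better. Its guarantee can be stated in terms of $k$ alone, whatever the numbers of bidders and slots.

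\medskip\noindent
\textbf{Main Result 1.} (Theorems~\ref{thm:existence} and~\ref{thm:poa}).
For MPH-$k$ valuations there is a truthful mechanism with PoA $O(1+\log\min\{n,k\})$. For subadditive valuations there is a truthful mechanism with PoA at most $8$. Both mechanisms have an autobidding equilibrium in every market.
\medskip

The mechanisms are lotteries over variants of VCG and are truthful in expectation. They use no priors and no predictions of values. Like VCG, they solve welfare maximization problems exactly, and we make no claim about running time.

Our second main theorem shows that the logarithm is unavoidable.

\medskip\noindent
\textbf{Main Result 2.} (Theorem~\ref{thm:lower}).
For MPH-$k$ valuations and every cap $A\ge\log\min\{n,k\}$, every mechanism has PoA $\Omega(\log\min\{n,k\})$.
\medskip

Here the mechanism may be randomized, non-truthful and non-anonymous. We assume only that it pays no subsidies, that participation is voluntary, and that it has Bayes--Nash equilibria for independent private values with finite support. Section~\ref{sec:arbitrary} defines autobidding equilibria at this level of generality. The table summarizes the picture for a large cap.

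\begin{center}
\begin{tabular}{lll}
\hline
Valuations & PoA of VCG & Best PoA of any mechanism\\
\hline
Submodular & $2$ & at most $2$\\
XOS, subadditive & $\Omega(\min\{n,m\})$ & at most $8$\\
MPH-$k$ & $\Omega(\min\{n,m\})$ & $\Theta(1+\log\min\{n,k\})$\\
Arbitrary & $\Omega(\min\{n,m\})$ & $\Theta(1+\log\min\{n,m\})$\\
\hline
\end{tabular}
\end{center}

\subsection{Technical Contributions}

As in \cite{ABM19,DMMZ21,DLPST26}, we bound the optimal welfare by a combination of welfare and revenue, and then bound revenue by welfare using the ROI constraints. The first step follows from a property of the auction that mentions neither values nor multipliers. For every coalition $S$ of bidders, we need the bid-welfare that $S$ could achieve alone to be covered, up to a factor, by what $S$ receives plus the total revenue. This is an approximate form of the \emph{core} constraints. The coalition that matters consists of the bidders with low multipliers. The auction cannot identify it, so it must satisfy all coalitions at once.

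VCG fails because many winners can jointly block a coalition while none of them has an externality on it. Our first tool is to run VCG on a random subset of the bidders. If $F(t)$ is the expected optimal bid-welfare at sampling rate $t$, the revenue is exactly $F(t)-tF'(t)$. Conflict among the bidders makes $F(t)/t$ decrease, and a random rate turns this decrease into revenue. This suffices for subadditive valuations. For MPH-$k$ valuations, the same argument needs a rate of about $1/k$ and loses a factor of $k$.

To lose only $\log k$, we learn reserve prices from samples of the bidders and scale them by a random power of two. The prices then need to be right only up to a factor $\mathrm{poly}(k)$. Even this is delicate, since bids in different parts of one auction can differ by arbitrary factors. Prices set by the sample's winners may be far too high, because a large bidder may face no competition. We take prices from a second layer of runners-up instead. Their total is at most $\mathrm{poly}(k)$ times the revenue from sampling, and the utility that a bidder could get at these prices can be delivered to her, up to a constant factor, by another truthful auction. A second sample then selects a \emph{challenger}, the allocation that most exceeds these utilities, and its slots are priced as well.

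The main difficulty is that the challenger is the best of exponentially many allocations, so it may reflect accidents of its own sample. We do not try to show that it is representative. Conditioned on the challenger, the rest of its sample is a uniformly random set conditioned on a decreasing event. Harris's inequality then shows that the selection bias can only help the revenue bound.

For the lower bound, we choose the bids first and then choose values that make them an equilibrium. The hard query has bidders who want lines of an affine plane. It produces little revenue, and some parallel class of lines almost never wins. We must then keep the multipliers of this class low, although we know nothing about the payment rule. We show that any mechanism with a small PoA must, in some single-slot market, charge some bidder a constant fraction of her bid. Adding such markets holds the multipliers down at little cost.

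\subsection{Related Work}

\paragraph{Autobidding and PoA}
The closest results are the bounds of 2 in \cite{ABM19,DMMZ21,DLPST26}. For single slots, Mehta \cite{Meh22} and Liaw, Mehta and Perlroth \cite{LMP22} show that randomization beats 2 with two bidders. They also prove lower bounds approaching 2 for many bidders, under assumptions such as anonymity. Boosts and reserves improve the factor when the platform has predictions of values \cite{DMMZ21,BDMMZ21}. We are not aware of earlier PoA bounds for truthful combinatorial auctions with XOS or more general autobidders.

\paragraph{Autobidding Equilibrium}
Including the tie-breaking rule in the equilibrium follows \cite{CKSS22,LT24}. Work subsequent to \cite{DLPST26} has concentrated on the complexity of computing equilibria in sponsored shopping \cite{HLN26,HLYW26,Shi26}.

\paragraph{Core and Revenue}
Ausubel and Milgrom \cite{AM02} show that VCG outcomes are in the core for substitutes, and that VCG revenue can vanish with complements. Our submodular bound and Example~\ref{ex:vcg} are in the spirit of these facts. Truthful auctions cannot select core outcomes in general \cite{GL16}. Goel, Khani and Paes Leme \cite{GKP15} and Markakis and Tsikiridis \cite{MT19} design truthful single-parameter auctions that approximate the minimum core revenue. Micali and Valiant \cite{MV08} obtain as revenue the optimal welfare without the top bidder, up to a factor logarithmic in the size of the auction. Mixing their auction with a second-price auction for all the slots gives an inequality of the type we need, with that factor. Their benchmark forces this loss even when bidders do not conflict, so it does not lead to bounds in terms of $k$.

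\paragraph{Combinatorial Auctions}
We use several standard tools: prices learned from a sample \cite{GHKSW06,DNS06}, reserves on a random geometric scale \cite{LS05,BBM08}, VCG over a range of lotteries \cite{DD09}, and random subsets of a subadditive bidder's bundle \cite{Fei09}. Our charges are a variant of the balanced prices of D\"utting, Feldman, Kesselheim and Lucier \cite{DFKL20}. For quasi-linear MPH-$k$ bidders, posted prices and simultaneous auctions have guarantees linear in $k$ \cite{DFKL20,FFILS15}. The payment estimates in our lower bound are discrete versions of Myerson's \cite{Mye81}.

\section{Preliminaries}

There is a set $N$ of $n$ bidders and a set $M$ of $m$ slots. A \emph{valuation} is a monotone function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. Write $v(Y\mid X)=v(X\cup Y)-v(X)$. The valuation is \emph{submodular} if $v(Y\mid X)$ is non-increasing in $X$, and \emph{subadditive} if $v(X\cup Y)\le v(X)+v(Y)$ for all $X,Y$. For $1\le k\le m$, it is \emph{MPH-$k$} if it is a maximum of finitely many \emph{clauses}
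\[
f(X)=\sum_{e\subseteq X,\ 1\le |e|\le k} f_e,\qquad f_e\ge0 .
\]
MPH-$1$ is the class XOS, which lies between submodular and subadditive. The valuations in sponsored shopping are assignment valuations, which are submodular. Throughout, $\log$ has base 2 and
\[
d:=\min\{n,k\}.
\]

An \emph{allocation} $x=(x_i)_{i\in N}$ consists of pairwise disjoint bundles, and $\win(x)=\{i:x_i\ne\emptyset\}$. Bids are valuations. For a bid profile $b$ and $S\subseteq N$, let
\[
b_S(x):=\sum_{i\in S}b_i(x_i),\qquad b(x):=b_N(x),\qquad W(S):=\max_{\win(x)\subseteq S}b(x).
\]
We write $N_t$ for the random set that contains each bidder independently with probability $t$.

\subsection{VCG Auctions}

A mechanism maps bids to a lottery over allocations and non-negative payments. A bidder's \emph{utility} is her expected value minus her expected payment. The mechanism is \emph{truthful} if, whatever the others bid, bidding one's valuation maximizes utility and makes it non-negative. We use three truthful variants of VCG.

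\paragraph{VCG with Reserves}
Let $T\subseteq N$, and let $c:2^M\to\mathbb{R}_{\ge0}$ with $c(\emptyset)=0$ be bundle prices that do not depend on the bids of $T$. Define
\[
W^c(T):=\max_{\win(a)\subseteq T}\ \sum_{i\in T}\bigl(b_i(a_i)-c(a_i)\bigr).
\]
The auction chooses a maximizer $a$ and charges each $i\in T$ the amount $b_i(a_i)-W^c(T)+W^c(T\setminus\{i\})$. This is at least $c(a_i)$, because deleting $a_i$ leaves an allocation for $T\setminus\{i\}$. Ordinary VCG on $T$ is the case $c=0$.

\paragraph{Thinned VCG}
For $s\in(0,1)$, the auction $\Thin(s)$ draws $t\in[s,1]$ with density $\frac{s}{(1-s)t^2}$ and runs ordinary VCG on $N_t$.

\paragraph{Two-Layer VCG}
For $U\subseteq N$, define
\[
\Lambda(U):=\max\ \bigl\{b(x)+\tfrac12 b(z)\bigr\},
\]
where $x$ and $z$ range over allocations whose winner sets are disjoint subsets of $U$. The two allocations may use the same slots. The auction on $U$ chooses a maximizer and implements $x$ with probability $2/3$ and $z$ with probability $1/3$. It charges the VCG payments for this range of lotteries, so bidder $i\in U$ has utility $\frac23\bigl(\Lambda(U)-\Lambda(U\setminus\{i\})\bigr)$.

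\subsection{The Mechanisms}\label{sec:mechanisms}

For subadditive valuations, the mechanism $\Msub$ runs ordinary VCG on $N$ or $\Thin(1/2)$, each with probability $1/2$.

For MPH-$k$ valuations, we need prices that cover the harm done to an allocation by taking slots from it. For each bid $b_i$ and bundle $Y$, fix a clause $f\le b_i$ with $f(Y)=b_i(Y)$. We make these choices so that scaling $b_i$ by a positive number scales $f$ by the same number. Define the \emph{charge}
\[
c_{i,Y}(X):=\sum_{e\subseteq Y,\ e\cap X\ne\emptyset}f_e .
\]
For every allocation $a$,
\begin{align}
b_i\Bigl(Y\setminus\bigcup_l a_l\Bigr)&\ \ge\ b_i(Y)-\sum_l c_{i,Y}(a_l),\label{eq:cover}\\
\sum_l c_{i,Y}(a_l)&\ \le\ d\cdot b_i(Y).\label{eq:cheap}
\end{align}
The first inequality holds because every set $e\subseteq Y$ that loses a slot is charged at least once. The second holds because $e$ meets at most $\min\{n,k\}$ of the bundles $a_l$. For an allocation $y$, let $c_y:=\sum_i c_{i,y_i}$.

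\begin{definition}[The Mechanism $\calM_k$]\label{def:mech}
Let $L:=\lceil\log(16d^2)\rceil$. Place each bidder independently and uniformly in one of three sets $U_0,U_1,T$. Run one of the following auctions, each with probability $1/3$.
\begin{enumerate}
\item[(I)] $\Thin\bigl(1/(12d)\bigr)$, which ignores the partition.
\item[(II)] Two-layer VCG on $U_0$.
\item[(III)] The following auction on $T$.
\begin{enumerate}
\item[1.] Let $(x,z)$ attain $\Lambda(U_0)$. For $i\notin U_0$, let $\beta_i:=\max_{X\subseteq M}\bigl(b_i(X)-c_z(X)\bigr)\ge0$, and write $\beta(J)=\sum_{i\in J}\beta_i$.
\item[2.] Let the \emph{challenger} $y$ maximize $b(y)-2\beta(\win(y))$ subject to $\win(y)\subseteq U_1$.
\item[3.] Let $c:=c_z+c_y$. Draw $\ell$ uniformly from $\{1,\dots,L\}$ and run VCG on $T$ with reserves $2^{-\ell}c$.
\end{enumerate}
\end{enumerate}
\end{definition}

A \emph{tie-breaking rule} fixes, before the bids are seen, a priority order on the candidates of each maximization. The orders used to select $(x,z)$ and $y$ may depend only on $U_0$. The order in step 3 may depend on the partition and on $\ell$, and the order in ordinary VCG may depend on the set of participants. There are finitely many such rules.

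Under every tie-breaking rule, $\Msub$ and $\calM_k$ are truthful. Indeed, in auction (III) the bidders outside $T$ receive nothing and pay nothing, and the reserves depend only on their bids.

\subsection{Autobidding Equilibria}

A \emph{market} is a finite list of queries $j$, each with a weight $w_j>0$ and a valuation profile $v^j$. The mechanism is run separately on each query. Bidder $i$ chooses a multiplier $\alpha_i\in[1,A]$. We write $V_i$ and $P_i$ for her expected true value and expected payment, summed over the queries with weights $w_j$.

\begin{definition}[Autobidding Equilibrium \cite{LT24,DLPST26}]\label{def:eq}
An \emph{autobidding equilibrium} of a truthful mechanism consists of $\alpha\in[1,A]^n$ and a distribution $\pi_j$ over tie-breaking rules for each query $j$, such that:
\begin{itemize}
\item[(a)] \emph{Bid-consistent outcome.} Query $j$ is sold at bids $b_i=\alpha_iv^j_i$, with a rule drawn from $\pi_j$.
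\item[(b)] \emph{ROI feasibility.} $V_i\ge P_i$ for every $i$.
\item[(c)] \emph{Maximal autobidding.} If $V_i>P_i$, then $\alpha_i=A$.
\end{itemize}
\end{definition}

Let $\Wel:=\sum_iV_i$ and $\Opt:=\sum_jw_j\max_x v^j(x)$. The PoA of a mechanism on a class of valuations is the supremum of $\Opt/\Wel$ over all markets with valuations in the class and all their equilibria.

\subsection{An Example of the Failure of VCG}

\begin{example}[Banner or Listings]\label{ex:vcg}
Let $n\ge2$ and $A\ge4n$. Slot $0$ is a banner, and slots $1,\dots,n-1$ are listings. There are two queries of weight 1.
\begin{itemize}
\item In the first, bidder $n$ has the XOS valuation $\max\{\mathbf 1[0\in X],\,|X\setminus\{0\}|\}$. Each bidder $i<n$ wants only slot $i$, at value $4/A$.
\item In the second, only slot $0$ is wanted. Bidder $n$ values it at $1$, and bidder $1$ at $2/A$.
\end{itemize}
Take $\alpha_n=3$ and $\alpha_i=A$ for $i<n$. In the first query, each $i<n$ bids $4$ and wins her listing, and bidder $n$ wins the banner. Nobody pays, because one vacated listing does not improve on the banner. In the second query, bidder $n$ wins and pays $2$. Thus $V_n=P_n=2$, and all other bidders pay nothing and are at the cap. This is an equilibrium with $\Wel=2+4(n-1)/A\le3$. Giving all slots to bidder $n$ yields welfare $n$.
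\end{example}

\section{Equilibrium Existence}

We first check that our welfare guarantees are never vacuous.

\begin{theorem}\label{thm:existence}
Let $\calM$ be VCG, $\Msub$ or $\calM_k$. For every $A\ge1$, every market with valuations in the domain of $\calM$ has an autobidding equilibrium.
\end{theorem}

\begin{proof}
For $\alpha\in[1,A]^n$, let $\Gamma(\alpha)$ be the set of vectors $(V_i-P_i)_{i\in N}$ obtained by choosing one tie-breaking rule for each query. These sets are finite and non-empty, and they all lie in one compact box $K\subset\mathbb{R}^n$.

\begin{claim}
The correspondence $\Gamma$ has a closed graph.
\end{claim}
\begin{proof}
Let $\alpha^r\to\alpha$ and $\gamma^r\to\gamma$ with $\gamma^r\in\Gamma(\alpha^r)$. At $\alpha^r$, each maximization in each query ranks its candidates by objective value and then by priority. For the challenger, we rank all allocations with winners outside $U_0$, so that the ranking does not depend on $U_1$. There are finitely many possible rankings, so we may pass to a subsequence on which all of them are constant.

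On this subsequence the selected candidates, including $z$ and $y$, are constant. Charges are linear in the multipliers. Hence every objective value and every payment is a fixed continuous function of the multipliers. Now use the constant rankings as the priority orders at $\alpha$. By continuity, each ranking lists its candidates in non-increasing order of objective value at $\alpha$. Going through the maximizations in the order in which they are solved, we see that the same candidates are selected at $\alpha$. The values are therefore unchanged and the payments are the limiting ones, so $\gamma\in\Gamma(\alpha)$.
\end{proof}

By Carath\'eodory's theorem and boundedness, $\alpha\mapsto\mathrm{conv}\,\Gamma(\alpha)$ also has a closed graph. Let $\Pi$ be the coordinatewise projection onto $[1,A]$. By Kakutani's theorem, the correspondence
\[
(\alpha,\gamma)\ \mapsto\ \{\Pi(\alpha+\gamma)\}\times\mathrm{conv}\,\Gamma(\alpha)
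\]
on $[1,A]^n\times K$ has a fixed point. There, $\gamma_i=V_i-P_i$ for all $i$ under some distributions $(\pi_j)$. If $\alpha_i<A$ then $\gamma_i\le0$, which gives (c). If $\alpha_i>1$ then $\gamma_i\ge0$. If $\alpha_i=1$, bidder $i$ bids her valuation, so again $\gamma_i\ge0$. This gives (b).
\end{proof}

\section{Price of Anarchy}

In this section we prove the upper bounds.

\begin{theorem}[Price of Anarchy]\label{thm:poa}
For every cap $A\ge1$, the PoA is at most
\begin{enumerate}
\item[(i)] $2$ for VCG with submodular valuations;
\item[(ii)] $8$ for $\Msub$ with subadditive valuations;
\item[(iii)] $54+21L\le42\log\min\{n,k\}+159$ for $\calM_k$ with MPH-$k$ valuations.
\end{enumerate}
\end{theorem}

The theorem rests on the following lemma about a single auction, whose proof we postpone. Let $\Rev(b)$ denote the mechanism's expected revenue at bids $b$.

\begin{lemma}[Approximate Core]\label{lem:core}
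In cases (i), (ii) and (iii), let $(\lambda,\rho)$ be $(1,1)$, $(4,4)$ and $(54,21L)$, respectively. For every bid profile $b$ in the class, every tie-breaking rule and every $S\subseteq N$, the mechanism's allocation $a$ satisfies
\begin{equation}\label{eq:core}
W(S)\ \le\ \lambda\cdot\E[b_S(a)]+\rho\cdot\Rev(b).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
Fix a query with valuations $v$ and bids $b_i=\alpha_iv_i$, and fix a tie-breaking rule. Each class is closed under scaling, so Lemma~\ref{lem:core} applies to $b$. For $\theta\in[0,1]$, let $S_\theta:=\{i:1/\alpha_i>\theta\}$. Since all multipliers are at least 1, every allocation $x$ satisfies
\[
\int_0^1b_{S_\theta}(x)\,d\theta=\sum_i\frac{b_i(x_i)}{\alpha_i}=v(x).
\]
Let $o$ maximize $v(o)$. We have $b_{S_\theta}(o)\le W(S_\theta)$. Applying \eqref{eq:core} to $S_\theta$ and integrating gives
\begin{equation}\label{eq:pointwise}
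v(o)\le\lambda\cdot\E[v(a)]+\rho\cdot\Rev(b).
\end{equation}
Average over tie-breaking rules and take the weighted sum over queries. By ROI feasibility,
\[
\Opt\le\lambda\sum_iV_i+\rho\sum_iP_i\le(\lambda+\rho)\,\Wel.\qedhere
\]
\end{proof}

\begin{remark}[Dynamics and Budgets]
Inequality \eqref{eq:pointwise} holds query by query, and condition (c) was not used. The bounds therefore hold for multipliers that change over time without converging, provided they stay at least 1 and the ROI constraints hold in aggregate.

They also hold for the liquid welfare $\sum_i\min\{V_i,C_i\}$ when bidders have budgets $C_i$. Suppose $P_i\le\min\{V_i,C_i\}$, and $\alpha_i\ge1$ unless $P_i=C_i$. Bidders with $V_i\ge C_i$ already contribute as much as they can. All other bidders have $\alpha_i\ge1$, and the proof applies with $S_\theta$ restricted to them.
\end{remark}

For the rest of the section, fix $b$, a tie-breaking rule and $S$. Let $o$ be an allocation with $\win(o)\subseteq S$ and $b(o)=W(S)$.

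\subsection{Proof of Lemma~\ref{lem:core}: Submodular part}

Let $a$ be the VCG allocation and $p_i$ the payment of bidder $i$. Let $a_0$ be the set of unsold slots, and put $p_0=0$. For every $i\in N\cup\{0\}$,
\[
p_i\ \ge\ \sum_{l\in S}b_l(o_l\cap a_i\mid a_l).
\]
For $i\in N$, the term $l=i$ is zero, and in the absence of $i$ each other $l\in S$ can be given $o_l\cap a_i$ in addition to $a_l$. For $i=0$, the right-hand side is zero because $a$ is optimal. Summing over $i$ and using submodularity,
\[
\Rev(b)\ \ge\ \sum_{l\in S}b_l(o_l\mid a_l)\ \ge\ W(S)-b_S(a).
\]
This is \eqref{eq:core} with $\lambda=\rho=1$. \qed

\subsection{Proof of Lemma~\ref{lem:core}: Subadditive part}

Let $F(t):=\E[W(N_t)]$ and $\varphi(t):=F(t)/t$ for $t\in(0,1]$. The next claim holds for arbitrary bids.

\begin{claim}\label{cl:thin}
The function $\varphi$ is non-increasing, and the expected revenue of $\Thin(s)$ is $\frac{s}{1-s}\bigl(\varphi(s)-\varphi(1)\bigr)$.
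\end{claim}
\begin{proof}
The revenue of VCG on a set $J$ is $W(J)-\sum_{i\in J}\bigl(W(J)-W(J\setminus\{i\})\bigr)$. The expectation defining $F$ is multilinear in the inclusion probabilities, so
\[
F'(t)=\sum_i\E\bigl[W(N_t\cup\{i\})-W(N_t\setminus\{i\})\bigr].
\]
Hence VCG on $N_t$ has expected revenue $F(t)-tF'(t)=-t^2\varphi'(t)$. Revenue is non-negative, so $\varphi'\le0$. Integrating against the density $\frac{s}{(1-s)t^2}$ gives the formula.
\end{proof}

Let $x$ be the allocation of VCG on $N$, and let $J=N_{1/2}$. Define
\[
X:=\bigcup_{i\in J\setminus S}x_i,\qquad X':=\bigcup_{i\in N\setminus(J\cup S)}x_i .
\]
These sets are disjoint, so subadditivity gives $b_l(o_l\setminus X)+b_l(o_l\setminus X')\ge b_l(o_l)$. They have the same distribution, so $\E[b_l(o_l\setminus X)]\ge b_l(o_l)/2$.

Give $x_i$ to each $i\in J\setminus S$, and give $o_l\setminus X$ to each $l\in J\cap S$. This is an allocation for $J$. Since $X$ is independent of $J\cap S$,
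\[
F(1/2)\ \ge\ \tfrac12\bigl(W(N)-b_S(x)\bigr)+\tfrac14W(S).
\]
Equivalently, $W(S)\le2b_S(x)+2\bigl(\varphi(1/2)-\varphi(1)\bigr)$. By Claim~\ref{cl:thin}, the last difference is the revenue of $\Thin(1/2)$. Each of the two auctions is run with probability $1/2$, so \eqref{eq:core} holds with $\lambda=\rho=4$. \qed

\subsection{Proof of Lemma~\ref{lem:core}: MPH-$k$ part}

We use the notation of Definition~\ref{def:mech}, and write $Q:=\win(y)$. Let $R_{\mathrm I}$ and $R_{\mathrm{III}}$ be the expected revenues of auctions (I) and (III). Let $u_i$ be the expected utility of bidder $i$ in auction (II), measured by her bid. These expectations include the random partition.

We prove four claims. The first says that auction (II) delivers the utility that a bidder could obtain at prices $c_z$.

\begin{claim}\label{cl:deliver}
For every bidder $i$, we have $\E\bigl[\beta_i\cdot\mathbf 1[i\in U_1]\bigr]\le3u_i$.
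\end{claim}
\begin{proof}
Suppose $i\notin U_0$, and let $X$ attain $\beta_i$. Add bidder $i$ to the second layer $z$ with bundle $X$, removing $X$ from the other bundles of $z$. By \eqref{eq:cover}, this raises $b(z)$ by at least $b_i(X)-c_z(X)=\beta_i$. Thus $\beta_i\le2\delta_i$, where
\[
\delta_i:=\Lambda(U_0\cup\{i\})-\Lambda(U_0\setminus\{i\}).
\]
The variable $\delta_i$ is independent of the part in which $i$ is placed. So $\E[\beta_i\mathbf 1[i\in U_1]]\le\frac23\E[\delta_i]$, whereas $u_i=\frac13\cdot\frac23\E[\delta_i]$.
\end{proof}

The second claim bounds the second layer, and hence the prices $c_z$, in terms of revenue.

\begin{claim}\label{cl:layer}
$\E[b(z)]\le16d\cdot R_{\mathrm I}$.
\end{claim}
\begin{proof}
Fix $U_0$, and let $J$ contain each member of $U_0$ independently with probability $\tau:=1/(4d)$. Give each $l\in J\cap\win(x)$ the bundle $x_l$. Give each $i\in J\cap\win(z)$ what remains of $z_i$. By \eqref{eq:cover},
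\[
W(J)\ \ge\ b_J(x)+b_J(z)-\sum_{i\in J\cap\win(z)}\ \sum_{l\in J\cap\win(x)}c_{i,z_i}(x_l).
\]
The two winner sets are disjoint, so each pair $(i,l)$ appears with probability $\tau^2$. By \eqref{eq:cheap},
\[
\E[W(J)\mid U_0]\ \ge\ \tau b(x)+\tau b(z)-\tau^2d\,b(z)\ =\ \tau\Bigl(\Lambda(U_0)+\tfrac14b(z)\Bigr)\ \ge\ \tau\Bigl(W(U_0)+\tfrac14b(z)\Bigr).
\]
Unconditionally, $U_0$ is distributed as $N_{1/3}$, and $J$ as $N_s$ with $s=\tau/3=1/(12d)$. Taking expectations and dividing by $s$ gives $\varphi(s)\ge\varphi(1/3)+\frac34\E[b(z)]$. By Claim~\ref{cl:thin},
\[
R_{\mathrm I}\ \ge\ s\bigl(\varphi(s)-\varphi(1/3)\bigr)\ \ge\ \frac{\E[b(z)]}{16d}.\qedhere
\]
\end{proof}

The third claim is the main step. It says that the full reserves $c$ cost the bidders in $T$ a constant fraction of the challenger's value. We use Harris's inequality \cite{Har60} in the following form. Let $J$ be a uniformly random subset of a finite set, and let $\mathcal D$ be a non-empty family closed under taking subsets. Then $\E[\Delta(J)\mid J\in\mathcal D]\le\E[\Delta(J)]$ for every non-decreasing function $\Delta$, and the reverse inequality holds for every non-increasing function.

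\begin{claim}\label{cl:harris}
$\E\bigl[W(T)-W^c(T)\bigr]\ge\frac12\E[b(y)]$.
\end{claim}
\begin{proof}
Condition on $U_0$ throughout. This fixes $z$ and the numbers $\beta_i$ for $i\in N':=N\setminus U_0$. The set $U_1$ is a uniformly random subset of $N'$, and $T=N'\setminus U_1$. Rank all allocations $y'$ with winners in $N'$ by $b(y')-2\beta(\win(y'))$, and then by priority. This ranking does not depend on $U_1$. The challenger is the highest-ranked allocation whose winners lie in $U_1$.

Fix an allocation $\bar y$ that is the challenger with positive probability. Let $\bar Q:=\win(\bar y)$ and $\bar c:=c_z+c_{\bar y}$. Conditioned on $\bar Q\subseteq U_1$, the set $J:=U_1\setminus\bar Q$ is a uniformly random subset of $N'\setminus\bar Q$, and $T$ is its complement $J^{\mathsf c}$ in that set. The event $y=\bar y$ then says that no allocation ranked above $\bar y$ has all its winners in $\bar Q\cup J$. The family $\mathcal D$ of such sets $J$ is closed under taking subsets.

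Define
\[
\Delta(J):=\beta(J)-W^{\bar c}(J).
\]
This function is non-decreasing. Indeed, $b_i(X)-\bar c(X)\le b_i(X)-c_z(X)\le\beta_i$ for every $X$, so adding bidder $i$ raises $W^{\bar c}$ by at most $\beta_i$. Applying Harris's inequality twice,
\[
\E[\Delta(J)\mid J\in\mathcal D]\ \le\ \E[\Delta(J)]\ =\ \E[\Delta(J^{\mathsf c})]\ \le\ \E[\Delta(J^{\mathsf c})\mid J\in\mathcal D].
\]
Averaging over $\bar y$, we obtain
\[
\E\bigl[\beta(U_1)-\beta(Q)-W^c(U_1\setminus Q)\bigr]\ \le\ \E\bigl[\beta(T)-W^c(T)\bigr].
\]
The sets $U_1$ and $T$ have the same distribution, so $\E[\beta(U_1)]=\E[\beta(T)]$. Therefore
\begin{equation}\label{eq:transfer}
\E[W^c(T)]\ \le\ \E\bigl[W^c(U_1\setminus Q)+\beta(Q)\bigr].
\end{equation}

Next, let $a$ attain $W^c(U_1\setminus Q)$. Extend $a$ to $U_1$ by giving each $i\in Q$ what remains of $y_i$. By \eqref{eq:cover} and $c\ge c_y$,
\[
W(U_1)\ \ge\ b(a)+b(y)-\sum_lc_y(a_l)\ \ge\ W^c(U_1\setminus Q)+b(y).
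\]
Combining this with \eqref{eq:transfer} and $\E[W(U_1)]=\E[W(T)]$ gives
\[
\E[W(T)-W^c(T)]\ \ge\ \E[b(y)-\beta(Q)].
\]
Finally, $b(y)-2\beta(Q)\ge0$, because the empty allocation is a candidate for the challenger.
\end{proof}

The last claim turns this loss into revenue.

\begin{claim}\label{cl:sweep}
$3\,\E[b(y)]\le7\,(R_{\mathrm I}+L\cdot R_{\mathrm{III}})$.
\end{claim}
\begin{proof}
Fix the partition. If VCG with reserves $tc$ chooses $a$, its revenue is at least $t\sum_ic(a_i)$. Using $a$ as a candidate at reserves $2tc$ shows that
\[
t\sum_ic(a_i)\ \ge\ W^{tc}(T)-W^{2tc}(T).
\]
The sum of these bounds over $t=2^{-1},\dots,2^{-L}$ telescopes to $W^{2^{-L}c}(T)-W^c(T)$. By \eqref{eq:cheap}, every allocation $a$ satisfies $\sum_ic(a_i)\le d\,(b(z)+b(y))$. Since $2^{-L}\le1/(16d^2)$,
\[
W^{2^{-L}c}(T)\ \ge\ W(T)-\frac{b(z)+b(y)}{16d}.
\]
Take expectations and apply Claims~\ref{cl:harris} and~\ref{cl:layer}:
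\[
L\cdot R_{\mathrm{III}}\ \ge\ \tfrac12\E[b(y)]-R_{\mathrm I}-\tfrac1{16}\E[b(y)].
\]
Thus $\E[b(y)]\le\frac{16}7(R_{\mathrm I}+LR_{\mathrm{III}})$, and $48/7<7$.
\end{proof}

We now finish the proof. The restriction of $o$ to $U_1$ is a candidate for the challenger, and all $\beta_i$ are non-negative. Hence
\[
b_{S\cap U_1}(o)-2\beta(S\cap U_1)\ \le\ b(y).
\]
The first term has expectation $W(S)/3$. By Claims~\ref{cl:deliver} and~\ref{cl:sweep},
\[
W(S)\ \le\ 6\,\E[\beta(S\cap U_1)]+3\,\E[b(y)]\ \le\ 18\sum_{i\in S}u_i+7L\,(R_{\mathrm I}+R_{\mathrm{III}}).
\]
Each auction is run with probability $1/3$, and payments are non-negative. So the allocation $a$ of $\calM_k$ satisfies $\sum_{i\in S}u_i\le3\,\E[b_S(a)]$, and $R_{\mathrm I}+R_{\mathrm{III}}\le3\,\Rev(b)$. This gives \eqref{eq:core} with $(\lambda,\rho)=(54,21L)$. \qed

\section{Tightness of the PoA Bound}

In this section we prove that no mechanism improves on $\calM_k$ by more than a constant factor.

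\subsection{Arbitrary Mechanisms}\label{sec:arbitrary}

In a non-truthful mechanism, bidding a multiple of one's valuation need not be optimal, and we must specify what bidders know. A \emph{Bayesian market} is a finite list of query types $j$. Each type has a weight $w_j>0$ and a finitely supported product distribution $D_j$ over MPH-$k$ valuation profiles. A bidder observes the query type and her own valuation. Listing the profiles as separate weighted queries gives a market in the earlier sense, which defines $\Opt$.

A mechanism may now have arbitrary message spaces. We call it \emph{admissible} if:
\begin{itemize}
\item payments are non-negative;
\item each bidder has a message that guarantees a payment of zero;
\item for every distribution $D$ as above, it has a Bayes--Nash equilibrium for utility-maximizing bidders whose valuations are drawn from $D$.
\end{itemize}
Every truthful mechanism is admissible. By Nash's theorem, the third condition is also automatic for finite message spaces.

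An \emph{autobidding equilibrium} consists of multipliers $\alpha\in[1,A]^n$ and strategies that satisfy (b) and (c) of Definition~\ref{def:eq}, with (a) replaced by:
\begin{itemize}
\item[(a$'$)] In each query type, the strategies form a Bayes--Nash equilibrium for the scaled valuations $\alpha_iv_i$.
\end{itemize}
Thus bidder $i$ maximizes $\alpha_iV_i-P_i$ over all her strategies. This is the Lagrangian condition that justifies uniform bidding in truthful auctions. If $\alpha_i>1$ and $V_i=P_i$, then any deviation with $V_i'\ge P_i'$ satisfies
\[
(\alpha_i-1)V_i'\le\alpha_iV_i'-P_i'\le\alpha_iV_i-P_i=(\alpha_i-1)V_i,
\]
so no ROI-feasible strategy gives her more value.

To ensure that the lower bound does not rest on implausible Bayes--Nash equilibria, we let the designer \emph{select} one for each distribution $D$, and we use only the selected ones. For a truthful mechanism, select truthful bidding under a fixed tie-breaking rule. The equilibria constructed below then satisfy Definition~\ref{def:eq}.

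\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $d_0$ such that the following holds whenever $k\le m$, $d=\min\{n,k\}\ge d_0$ and $A\ge\log d$. For every admissible mechanism and every selection of Bayes--Nash equilibria, some Bayesian market with MPH-$k$ valuations has an autobidding equilibrium that uses the selected strategies and satisfies $\Opt>0$ and
\[
\Opt\ \ge\ \frac{\log d}{1008}\cdot\Wel .
\]
\end{theorem}

The proof uses only the incentive and participation constraints within each query type. It therefore applies even if the auction is tailored to the distribution of scaled valuations in that type.

\subsection{Proof of Theorem~\ref{thm:lower}}

By Bertrand's postulate, choose a prime $q$ with $d^{1/3}/2\le q\le d^{1/3}$. Set
\[
h:=\Bigl\lfloor\tfrac12\log q\Bigr\rfloor,\qquad \mu:=1+\frac h2,\qquad r:=\lceil\log(128\mu)\rceil,\qquad g:=4^r\le(256\mu)^2 .
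\]
Since $g\mu=O(\log^3q)$, for $d_0$ large enough we have
\begin{equation}\label{eq:params}
\frac{\log d}{12}\le\mu\le A,\qquad 8g\mu\le q,\qquad gq^2\le n,\qquad q^2\le k\le m .
\end{equation}
We will find an equilibrium with $\Opt\ge(\mu/84)\Wel$. We may assume that
\begin{equation}\label{eq:assume}
\Opt\le\mu\cdot\Wel\quad\text{in every autobidding equilibrium that uses the selected strategies,}
\end{equation}
since otherwise we are done.

\paragraph{From Bids to Values}
A \emph{bid market} is a Bayesian market whose valuations we regard as already scaled. Let the bidders play the selected Bayes--Nash equilibrium in each of its query types. Let $B_i$ be the total expected scaled value of bidder $i$, and $P_i$ her total expected payment. Admissibility gives $0\le P_i\le B_i$. Define the \emph{cost} of the bid market as
\[
\kappa:=\sum_i\max\{P_i,\,B_i/A\}.
\]
Multiplying all weights by a constant multiplies $B_i$, $P_i$ and $\kappa$ by that constant. When bid markets are concatenated, the $B_i$ and $P_i$ add up, so the cost is at most the sum of the costs.

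\begin{claim}\label{cl:realize}
Given a bid market, let $\theta_i:=\max\{P_i/B_i,1/A\}$, with $\theta_i:=1/A$ if $B_i=0$. Let the true valuations of bidder $i$ be $\theta_i$ times her scaled valuations. Then the multipliers $\alpha_i=1/\theta_i$ and the selected strategies form an autobidding equilibrium with $\Wel=\kappa$.
\end{claim}
\begin{proof}
We have $\alpha_i\in[1,A]$, and (a$'$) holds by construction. Also $V_i=\theta_iB_i=\max\{P_i,B_i/A\}$. This gives (b) and the formula for $\Wel$. If $V_i>P_i$, then $\theta_i=1/A$, which gives (c).
\end{proof}

The next lemma lets us keep chosen multipliers low. We prove it in Section~\ref{sec:anchor}.

\begin{lemma}[Anchors]\label{lem:anchor}
Assume \eqref{eq:assume}. For every set $I$ of $g$ bidders, there are a bidder $i\in I$ and a bid market in which all bidders outside $I$ have zero valuations, such that
\[
B_i>0,\qquad P_i\ge B_i/6,\qquad\kappa\le2g\cdot B_i .
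\]
\end{lemma}

Apply the lemma to $q^2$ disjoint sets of $g$ bidders. This gives $q^2$ \emph{anchored} bidders, each with her own \emph{anchor market}. In one anchored bidder's market, all other anchored bidders have zero valuations and pay nothing.

\paragraph{The Main Query Type}
Identify $q^2$ of the slots with the plane $\mathbb F_q^2$, and assign its $q^2$ non-vertical lines to the anchored bidders, one each. The lines form $q$ parallel classes of $q$ lines. Two distinct lines are disjoint exactly when they are in the same class.

The main query type has weight 1. Anchored bidder $i$ has scaled value $\eta_i$ for any bundle containing her line, and zero for other bundles. This valuation is MPH-$q$. All other bidders have zero valuations. The $\eta_i$ are independent and take values in $\{1,2,4,\dots,2^h\}$, with $\Pr[\eta_i\ge2^\ell]=2^{-\ell}$ for $0\le\ell\le h$. Thus $\E[\eta_i]=\mu$. Let $B_i^0$ and $P_i^0$ be the expected scaled value and payment of bidder $i$ in this type.

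\begin{claim}\label{cl:main}
$\sum_iP^0_i\le3q$ and $\sum_iB_i^0\le3q\mu$.
\end{claim}
\begin{proof}
Fix an anchored bidder $i$. Given $\eta_i=2^\ell$, let $\chi_\ell$ be the probability that she receives her whole line, and let $u_\ell$ be her utility. We have $u_0\ge0$. Values are independent and she can imitate a lower value, so $u_{\ell+1}\ge u_\ell+2^\ell\chi_\ell$. Hence
\[
B_i^0-P_i^0\ \ge\ \sum_{\ell<h}\Pr[\eta_i>2^\ell]\,2^\ell\chi_\ell\ =\ \sum_{\ell<h}\Pr[\eta_i=2^\ell]\,2^\ell\chi_\ell .
\]
It follows that $P_i^0\le2^h\Pr[\eta_i=2^h\text{ and }i\text{ receives her line}]$. In any allocation, the bidders who receive their lines belong to one class. With $C$ ranging over the classes,
\[
\sum_iP_i^0\le2^h\,\E\Bigl[\max_C\sum_{i\in C}\mathbf 1[\eta_i=2^h]\Bigr],\qquad
\sum_iB_i^0\le2^h\,\E\Bigl[\max_C\sum_{i\in C}2^{-h}\eta_i\Bigr].
\]
Suppose each of $Y_1,\dots,Y_q$ has mean $\nu$ and is a sum of independent $[0,1]$-valued variables. Then $\E[e^{Y_C}]\le e^{(e-1)\nu}$, so Jensen's inequality gives $\E[\max_CY_C]\le\ln q+2\nu$. Apply this with $\nu=q2^{-h}$ and with $\nu=q\mu2^{-h}$. Since $2^h\ln q\le\sqrt q\ln q\le q$, the two sums are at most $3q$ and $q+2q\mu\le3q\mu$.
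\end{proof}

\paragraph{The Final Market}
By Claim~\ref{cl:main}, some class $S$ has $\sum_{i\in S}B_i^0\le3\mu$. Form a bid market from the main query type and the anchor markets of the bidders in $S$. Scale the weights of the anchor market of $i$ so that her scaled value in it is
\[
\widehat B_i:=B_i^0+\mu/q .
\]
In the combined market, each $i\in S$ has $B_i\le2\widehat B_i$ and $P_i\ge\widehat B_i/6$, so $\theta_i\ge1/12$.

Consider the equilibrium given by Claim~\ref{cl:realize}. Serving all of $S$ in the main query type shows that
\[
\Opt\ \ge\ \sum_{i\in S}\theta_i\,\E[\eta_i]\ \ge\ \frac{q\mu}{12}.
\]
On the other hand, $\sum_{i\in S}\widehat B_i\le4\mu$. By Claim~\ref{cl:main}, Lemma~\ref{lem:anchor} and \eqref{eq:params},
\[
\Wel=\kappa\ \le\ 3q+\frac{3q\mu}{A}+2g\cdot4\mu\ \le\ 7q .
\]
The ratio is at least $\mu/84\ge(\log d)/1008$. \qed

\subsection{Proof of Lemma~\ref{lem:anchor}}\label{sec:anchor}

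Let $(\xi_i)_{i\in I}$ be independent, with values in $\{1,2,4,\dots,2^r\}$ and $\Pr[\xi_i\ge2^\ell]=4^{-\ell}$ for $0\le\ell\le r$. Fix one slot. For a vector $s=(s_i)_{i\in I}$ of powers of two, let $D_s$ be the query type in which each $i\in I$ wants only this slot, at scaled value $s_i\xi_i$. All other valuations are zero.

\paragraph{An Equilibrium with Values Close to $\xi$}
The selected strategies need not vary continuously with the scale of the valuations, so we interpolate between scales. Given $\alpha\in[1,A]^I$, round each $\alpha_i$ independently down or up to an adjacent power of two, preserving its mean. Let $w_\alpha(s)$ be the probability that the result is $s$. This is continuous in $\alpha$, and $\alpha_i/2\le s_i\le2\alpha_i$ whenever $w_\alpha(s)>0$.

Consider the bid market with types $D_s$ and weights $w_\alpha(s)$. Its totals $B_i(\alpha)$ and $P_i(\alpha)$ are continuous in $\alpha$. By Brouwer's theorem, some $\alpha$ satisfies
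\[
\alpha_i=\Pi\bigl(\alpha_i+B_i(\alpha)/\alpha_i-P_i(\alpha)\bigr)\qquad\text{for all }i\in I,
\]
where $\Pi$ is the projection onto $[1,A]$. We show that the bid market at this $\alpha$ has the required properties.

Let the true valuations of $i\in I$ be her scaled valuations divided by $\alpha_i$, so that $V_i=B_i/\alpha_i$. If $\alpha_i>1$, the fixed-point equation gives $V_i\ge P_i$. If $\alpha_i=1$, then $V_i=B_i\ge P_i$. If $\alpha_i<A$, the equation gives $V_i\le P_i$. With multiplier $A$ for the bidders outside $I$, we thus have an autobidding equilibrium. Moreover $V_i=\max\{P_i,B_i/A\}$ for every $i$, so $\Wel=\kappa$.

\paragraph{Choosing the Bidder}
The true value of each $i\in I$ is at least $\xi_i/2$, and the weights sum to 1. Since $\Pr[\xi_i=2^r]=1/g$,
\[
\Opt\ \ge\ \tfrac12\cdot2^r\bigl(1-(1-1/g)^g\bigr)\ \ge\ 2^r/4\ \ge\ 32\mu .
\]
By \eqref{eq:assume}, $\kappa\ge32$. Let $Z_i$ be the probability that $i$ wins the slot, averaged over the query types. Since $\sum_iZ_i\le1$, the bidders with $V_i<16Z_i$ contribute at most $16\le\kappa/2$ to the welfare. So some $i\in I$ has
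\[
V_i\ge16Z_i\qquad\text{and}\qquad V_i\ge\frac{\kappa}{2g}.
\]
As $B_i\ge V_i$, this bidder satisfies $B_i>0$ and $\kappa\le2gB_i$.

\paragraph{Bounding Her Payment}
Fix a query type $D_s$. Given $\xi_i=2^\ell$, let $\chi_\ell$ be her probability of winning the slot, and let $u_\ell$ be her utility with respect to her scaled value. Payments are non-negative, so $u_0\le s_i\chi_0$. She can imitate a higher value, so $u_\ell-u_{\ell-1}\le\frac12s_i2^\ell\chi_\ell$ for $\ell\ge1$. For every $\ell\le r$ we have $\Pr[\xi_i\ge2^\ell]\le\frac43\Pr[\xi_i=2^\ell]$. Her expected utility in this query type is therefore
\[
u_0+\sum_{\ell\ge1}\Pr[\xi_i\ge2^\ell]\,(u_\ell-u_{\ell-1})\ \le\ \tfrac43s_i\Pr[\xi_i=1]\,\chi_0+\tfrac23\sum_{\ell\ge1}\Pr[\xi_i=2^\ell]\,s_i2^\ell\chi_\ell .
\]
Average over $s$, using $s_i\le2\alpha_i$ and $\alpha_iZ_i\le\alpha_iV_i/16=B_i/16$:
\[
B_i-P_i\ \le\ \tfrac83\alpha_iZ_i+\tfrac23B_i\ \le\ \tfrac56B_i .
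\]
Hence $P_i\ge B_i/6$. \qed

\section{Conclusion and Future Directions}

We determined the best welfare guarantee for autobidders in combinatorial auctions, up to a constant factor. A constant guarantee holds for all subadditive valuations, although VCG does not provide it. With complements, the unavoidable loss is logarithmic in their size, and a truthful mechanism attains it.

Three questions remain. The first is the exact constant for XOS and subadditive valuations, and in particular whether it is 2. The second is whether randomization is necessary, since both of our mechanisms rely on it. The third is computational: which guarantees can a truthful mechanism achieve in polynomial time on the page layouts used in practice?

\end{document}
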